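\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\pen}{pen}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\dinv}{dinv}
\DeclareMathOperator{\sort}{sort}

\begin{document}

\title[Sweeping the cylinder]{Sweeping the cylinder: the Loehr--Warrington
$10^n$ theorem for any number of illegal subwords and any alphabet}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{lattice path; cylinder; sweep map; parking function}
\subjclass{Primary: 05A15; Secondary: 05A19}

\begin{abstract}
Sj\"ostrand proved the conjecture of Loehr and Warrington that, for relatively
prime $a$ and $b$, exactly $\binom{a+b}{a}^n$ zero-sum words of length $(a+b)n$
in the letters $+a$ and $-b$ contain no illegal subword.

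We count the words with exactly $k$ illegal subwords, for every $k$. The proof
is a bijection which works for arbitrary real letters on a cylinder of any
circumference, so it also extends the $n$th power formula to all alphabets.
Another special case is a bijection taking dinv to area on the parking
functions of any rectangle, with no assumption that the sides are relatively
prime.
\end{abstract}

\maketitle

\section{Introduction}
\noindent
Consider words in two letters $+a$ and $-b$, where $a$ and $b$ are positive
integers. As in~\cite{sjostrand}, we call a consecutive subword {\em illegal}
when its sum is zero, its first letter is $+a$, and the next letter after it is
$-b$. Subwords in different positions are counted separately. For instance,
\begin{equation}\label{eq:example}
w=\mbox{}+2-1+2-1-1-1-1-1+2
\end{equation}
has two illegal subwords, in positions 1--6 and 3--5. Our first result is the
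whole distribution of their number.

\begin{theo}\label{th:main}
Let $a$ and $b$ be relatively prime, $n\ge1$ and $k\ge0$. The number of
zero-sum words of length $(a+b)n$ in the alphabet $\{+a,-b\}$ with exactly $k$
illegal subwords is
\begin{equation}\label{eq:main}
\sum_{r}\ \prod_{i=1}^{n}\binom{a+b}{a+r_i-r_{i+1}},
\end{equation}
where $r=(r_1,\dots,r_n)$ runs over the integer sequences with minimum $0$ and
sum $k$, and $r_{n+1}=r_1$.
\end{theo}

Example: For $a=3$, $b=2$ and $n\ge3$, the numbers of words with zero, one and
two illegal subwords are
$$10^n,\qquad \frac n2\,10^n,\qquad \frac{n(5n+7)}{40}\,10^n .$$

Neither the two-letter alphabet nor the number $a+b$ is essential. Fix positive
integers $N$ and $n$, and let $w$ be a word of $Nn$ real numbers. A
{\em window} is a nonempty consecutive subword whose length is a multiple of
$N$. A window that does not contain the last letter can be slid one position to
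the right. Let $S$ and $S'$ be its sums before and after sliding. The window is
{\em illegal} if
$$S\ge0>S'\quad\text{(first kind)}\qquad\text{or}\qquad
S<0<S'\quad\text{(second kind)}.$$
The {\em penalty} $\pen(w)$ is the sum of $|S'|$ over all illegal windows.
Next, cut $w$ into $n$ {\em laps} of length $N$, let $s_i=s_i(w)$ be the sum of
the first $i$ laps, and put
$$\area(w)=\sum_{i=0}^{n-1}\bigl(s_i-\min(s_0,\dots,s_{n-1})\bigr).$$
A {\em column} of $w$ is a class of positions modulo $N$.

\begin{theo}\label{th:bijection}
There is a bijection $\zeta$ from the set of zero-sum real words of length $Nn$
to itself which rearranges the letters within each column, keeps the last
letter in place, and satisfies
$$\area(\zeta(w))=\pen(w).$$
\end{theo}

\begin{coro}\label{co:alphabet}
Let $A$ be a finite set of real numbers, and let $c(j)$ be the number of words
of length $N$ and sum $j$ in the alphabet $A$. Then
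$$\sum_w q^{\pen(w)}=\sum_{\min r=0}q^{r_1+\dots+r_n}
\prod_{i=1}^n c(r_{i+1}-r_i),$$
where $w$ runs over the zero-sum words of length $Nn$ in $A$, $r$ runs over
real sequences, and $r_{n+1}=r_1$. In particular, exactly $c(0)^n$ of these
words have no illegal window.
\end{coro}

The case $k=0$ of Theorem~\ref{th:main} is the conjecture of Nick Loehr and
Greg Warrington. Ekhad, Vatter and Zeilberger~\cite{evz} settled it for
$(a,b)=(3,2)$, Loehr, Sagan and Warrington~\cite{lsw} for $b=2$, and Jonas
Sj\"ostrand~\cite{sjostrand} in general, by drawing the words on a cylinder.
Illegal subwords reappear in~\cite{lw} as cells of a partition, but we know of
no earlier count of these words for $k\ge1$, and of no version for larger
alphabets.

Our bijection combines Sj\"ostrand's cylinder with the sweep map of Armstrong,
Loehr and Warrington~\cite{alw}. For $N=1$ it is a variant of that map, which
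Thomas and Williams~\cite{tw} proved to be invertible. The closest work is that
of McCammond, Thomas and Williams~\cite{mtw}, who inverted the zeta map of
Gorsky, Mazin and Vazirani~\cite{gmv} on the parking functions of a rectangle
with relatively prime sides. We take from~\cite{mtw} the idea of adding letters
to a sorted vector and sorting again, and from~\cite{tw} the idea that the true
preimage is an extreme one among the candidates.

In Section~\ref{sec:table} we attach a table to each word and prove a maximum
principle for it. Section~\ref{sec:bijection} contains the bijection and the
proofs of the results above, and Section~\ref{sec:sum} extends the bijection to
words of any sum. In Section~\ref{sec:parking} we obtain a zeta map for all
rectangles. There we also show that the number of illegal subwords is a dinv
statistic. Once this is known, formula~(\ref{eq:main}) can also be deduced from
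a recent theorem of Qiu and Zhang~\cite{qz}, but that route gives neither a
bijection nor other alphabets.

\section{The table of a word}\label{sec:table}
In this section and the next, $w=w_1\cdots w_{Nn}$ is a zero-sum word of real
numbers. Put $y_k=w_1+\dots+w_{k-1}$. We draw $w$ as a closed path on the
cylinder $\Z_N\times\R$, whose $k$th {\em step} goes from the point $(k,y_k)$
to the point $(k+1,y_k+w_k)$. We call $y_k$ the {\em level} of the step.

If the steps $k$ and $l$ are in the same column, we say that $k$ is {\em below}
$l$ when $y_k<y_l$, or when $y_k=y_l$ and $k<l$. If $k$ is below $l$ but
$y_k+w_k>y_l+w_l$, we say that $k$ {\em overtakes} $l$ by the amount
$(y_k+w_k)-(y_l+w_l)$.

For $k<l$ in the same column, the window $w_k\cdots w_{l-1}$ has $S=y_l-y_k$
and $S'=(y_l+w_l)-(y_k+w_k)$. So it is illegal of the first kind exactly when
$k$ overtakes $l$, and of the second kind exactly when $l$ overtakes $k$. In
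both cases the amount is $|S'|$. Hence
\begin{equation}\label{eq:overtake}
\text{\em $\pen(w)$ is the total amount of overtaking.}
\end{equation}

For each column $x\in\Z_N$, list its $n$ steps from the lowest to the highest.
Let $B^x=(B^x_1,\dots,B^x_n)$ be their letters and $h^x=(h^x_1,\dots,h^x_n)$
their levels. We call $B$ the {\em table} of $w$. Its $i$th {\em row} is the
word $B^1_iB^2_i\cdots B^N_i$, and we identify the cell $(i,x)$ with the step
that it records. The last step of $w$ lies in column $N$. We denote its row by
$p$.

Example: For the word~(\ref{eq:example}) and $N=3$ we get the following table,
with the levels as subscripts. The last step starts at level $-2$, so $p=1$.
$$\begin{array}{c|lll}
\text{row }3&-1_{3}&-1_{2}&-1_{1}\\
\text{row }2&-1_{0}&-1_{2}&+2_{1}\\
\text{row }1&+2_{0}&-1_{-1}&+2_{-2}
\end{array}$$

Write $\sort(v)$ for the weakly increasing rearrangement of a vector $v$. A
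{\em placement} of $B$ is a family $g=(g^x)_{x\in\Z_N}$ of vectors in $\R^n$
such that
$$g^{x+1}=\sort(g^x+B^x)\qquad\text{for all }x\in\Z_N.$$
Since the path is closed, the steps of column $x$ end where the steps of column
$x+1$ begin. Thus $h$ is a placement.

Let $\sigma_i$ be the sum of all letters in rows $1,\dots,i$, so that
$\sigma_0=\sigma_n=0$.

\begin{lemma}\label{lm:area}
All $\sigma_i$ are nonnegative, and $\sigma_1+\dots+\sigma_{n-1}=\pen(w)$. If
$\sigma_i=0$, then for every $x$ none of the first $i$ entries of $h^x+B^x$
exceeds any of its last $n-i$ entries.
\end{lemma}
\begin{proof}
Put $v^x=h^x+B^x$ and
$$\varepsilon^x_i=\sum_{j\le i}v^x_j-\sum_{j\le i}h^{x+1}_j .$$
The second sum consists of the $i$ smallest entries of $v^x$. Hence
$\varepsilon^x_i\ge0$, with equality only if none of the first $i$ entries
exceeds any of the others. When we sum over $x$ the levels cancel, and
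$\sum_x\varepsilon^x_i=\sigma_i$. This proves the first and last claims.
Moreover,
$$\sum_{i=1}^{n-1}\varepsilon^x_i
=\sum_{j}(n-j)v^x_j-\sum_j(n-j)h^{x+1}_j
=\sum_{j<l}\bigl(v^x_j-\min(v^x_j,v^x_l)\bigr),$$
which is the amount of overtaking in column $x$. Now sum over $x$ and
use~(\ref{eq:overtake}).
\end{proof}

A table may have many placements, even up to translation. The following maximum
principle singles out $h$. Its last paragraph is the last-exit argument
familiar from the enumeration of Eulerian tours~\cite{best}.

\begin{lemma}\label{lm:max}
For every placement $g$ of $B$, the maximum of $g^x_i-h^x_i$ over all cells is
attained at the cell $(p,N)$.
\end{lemma}
\begin{proof}
Adding a constant to all entries of a placement gives a placement, so we may
assume that the maximum is $0$. Then $g\le h$ entrywise. Colour the step
$(i,x)$ red if $g^x_i=h^x_i$. Some step is red, and we must show that the last
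step of $w$ is red.

\smallskip
(i) {\em If a red step leaves a point, then the last step that leaves this
point is red.} Let the two steps be $(i,x)$ and $(j,x)$. Steps of equal level
are listed in chronological order, so $i\le j$. Therefore
$g^x_j\ge g^x_i=h^x_i=h^x_j\ge g^x_j$.

\smallskip
(ii) {\em Every point is entered and left by equally many red steps.} Consider
a point $(x+1,y)$ and put
\begin{align*}
U&=\{i: g^x_i+B^x_i\ge y\}, & V&=\{i: h^x_i+B^x_i\le y\},\\
U'&=\{i: g^{x+1}_i\ge y\}, & V'&=\{i: h^{x+1}_i\le y\}.
\end{align*}
Since $g\le h$, the point is entered by $|U\cap V|$ red steps and left by
$|U'\cap V'|$ red steps. Since $g$ and $h$ are placements, $|U'|=|U|$ and
$|V'|=|V|$. Also $U'$ is a final segment and $V'$ an initial segment of
$\{1,\dots,n\}$, so
$$|U'\cap V'|=\max(0,|U|+|V|-n)\le|U\cap V|.$$
Summed over all points, both sides give the number of red steps. So equality
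holds at every point.

\smallskip
Now let step $k$ be the chronologically last red step, and let $P$ be the point
where it ends. By~(ii) some red step leaves $P$, and by~(i) the last step that
leaves $P$ is red. If $k<Nn$, then step $k+1$ leaves $P$, so this red step
comes after $k$, a contradiction. Hence $k=Nn$.
\end{proof}

\section{The bijection}\label{sec:bijection}
Define $\zeta(w)$ to be the concatenation of the rows
$$p+1,\ \dots,\ n,\ 1,\ \dots,\ p$$
of the table of $w$. In the example,
$$\zeta(w)=(-1-1+2)\,(-1-1-1)\,(+2-1+2).$$
This word has $(s_0,s_1,s_2)=(0,0,-3)$ and area $6$, and each of the two
illegal subwords of $w$ contributes $3$ to the penalty.

\begin{proof}[Proof of Theorem~\ref{th:bijection}]
By construction, $\zeta$ rearranges the letters within each column and keeps
the last letter in place. A word has only finitely many such rearrangements, so
$\zeta$ is bijective as soon as it is injective. We compute the area and then
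recover $w$ in two stages.

\vskip2mm
{\em The area.} With indices modulo $n$ we have
\begin{equation}\label{eq:s}
s_j(\zeta(w))=\sigma_{p+j}-\sigma_p\qquad(0\le j\le n-1).
\end{equation}
By Lemma~\ref{lm:area} the least of these numbers is $-\sigma_p$, and
$\area(\zeta(w))=\sum_i\sigma_i=\pen(w)$.

\vskip2mm
{\em From $\zeta(w)$ to $(B,p)$.} We claim that
\begin{equation}\label{eq:positive}
\sigma_i>0\qquad\text{for }p\le i<n.
\end{equation}
Suppose that $\sigma_i=0$ for such an $i$. Let $g$ be obtained by adding $1$ to
the last $n-i$ entries of every $h^x$. By the last claim of
Lemma~\ref{lm:area}, the vector $h^x+B^x$ can be sorted by sorting its first
$i$ and its last $n-i$ entries separately, so $g$ is a placement. But $g-h$ has
maximum $1$ and vanishes at $(p,N)$, contrary to Lemma~\ref{lm:max}.

By~(\ref{eq:s}) and~(\ref{eq:positive}), the first index $j$ at which
$s_j(\zeta(w))$ is minimal is $j=n-p$. Thus $\zeta(w)$ determines $p$, and
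hence $B$.

\vskip2mm
{\em From $(B,p)$ to $w$.} Let $\tilde w$ be a word with the same $B$ and $p$
as $w$, and with levels $\tilde h$. By Lemma~\ref{lm:max}, applied to both
words, $\tilde h-h$ attains both its maximum and its minimum at $(p,N)$. Both
paths end at level $0$, so $\tilde h^N_p=-B^N_p=h^N_p$. Therefore $\tilde h=h$.

Finally, $B$ and $h$ determine the word: start at the point $(1,0)$, and among
the unused steps leaving the current point always take the one in the lowest
row. Hence $\tilde w=w$.
\end{proof}

When the letters are integers, the inverse can be computed as follows. Read off
$B$ and $p$ as above. For a weakly increasing vector $g$, let $\Phi(g)$ be the
result of adding $B^N,B^1,\dots,B^{N-1}$ in turn, sorting after each addition.
Start from $g=(0,\dots,0,K,\dots,K)$, with $p$ zeros and with $K$ the sum of
the absolute values of the letters. Replace $g$ by the entrywise minimum of $g$
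and $\Phi(g)$ until nothing changes.

The result is the vector $h^*$ with entries $h^N_i-h^N_p$, from which $h$ and
$w$ follow. Indeed, $\Phi$ preserves the entrywise order and fixes $h^*$, so
$g\ge h^*$ throughout. Hence the process stops, with $g_p=0$ and
$g\le\Phi(g)$. As $\Phi$ preserves the sum of the entries, $g=\Phi(g)$. So $g$
is the vector in column $N$ of a placement, and Lemma~\ref{lm:max} gives
$g\le h^*$.

\begin{proof}[Proof of Corollary~\ref{co:alphabet}]
By Theorem~\ref{th:bijection} we may count by area instead of penalty. Put
$r_i=s_{i-1}-\min(s_0,\dots,s_{n-1})$. Then $r$ has minimum $0$ and its sum is
the area. The words with a given $r$ are those whose $i$th lap has sum
$r_{i+1}-r_i$ for each $i$, and these laps can be chosen independently. Every
illegal window contributes a positive amount to the penalty, so the last claim
comes from the term $r=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
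Take $N=a+b$. A window of length $jN$ with $u$ letters $+a$ has sum $N(u-jb)$,
and sliding changes the sum by $0$ or $\pm N$. So no window is illegal of the
second kind, and a window is illegal of the first kind exactly when $S=0$ and
$S'=-N$. This says that it has sum zero, loses a letter $+a$ and gains a letter
$-b$. As $a$ and $b$ are relatively prime, every nonempty zero-sum subword is a
window. Hence $\pen(w)$ is $N$ times the number of illegal subwords. Now apply
Corollary~\ref{co:alphabet}, where $c$ vanishes outside $N\Z$ and
$c(jN)=\binom{a+b}{a-j}$.
\end{proof}

The same proof shows that, for arbitrary $a$ and $b$, formula~(\ref{eq:main})
counts the words with exactly $k$ illegal subwords of length divisible by
$a+b$. For $k=0$ this is the last theorem of~\cite{sjostrand}, and the rows of
the table are then Sj\"ostrand's packed lap cycles.

We can also say how many illegal subwords a typical word has.

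\begin{coro}
Let $a$ and $b$ be relatively prime, and let $X_n$ be the number of illegal
subwords of a uniformly random zero-sum word of length $(a+b)n$ in $\{+a,-b\}$.
Then $X_n/\sqrt{abn^3/(a+b)}$ converges in distribution to the area under the
standard Brownian excursion.
\end{coro}
\begin{proof}
We have seen that $X_n$ is distributed as $\area(w)/(a+b)$. The word is a
random ordering of bounded letters whose sum is $0$ and whose squares add up to
$ab(a+b)n$. So its partial sums, divided by $\sqrt{ab(a+b)n}$, converge to a
Brownian bridge $W$ on $[0,1]$ \cite[Theorem~24.1]{billingsley}. Hence the
limit in question is $\int_0^1(W-\min W)$. By Vervaat's theorem~\cite{vervaat},
$W-\min W$ becomes a standard excursion when it is shifted cyclically to start
at its minimum.
\end{proof}

\section{What if the sum is not zero?}\label{sec:sum}
The bijection survives, provided that we charge for closing the path.

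\begin{theo}\label{th:sum}
For every real $e$ there is a bijection $\zeta_e$ on the real words of length
$Nn$ and sum $e$ which rearranges the letters within each column and satisfies
$$\area(\zeta_e(w))=\pen(w)+\sum_i|s_i(w)|,$$
where the sum is over those $i\in\{1,\dots,n-1\}$ for which $0<s_i(w)\le e$ or
$e<s_i(w)<0$.
\end{theo}
\begin{proof}
Append the letter $0$ to each of the first $n-1$ laps and the letter $-e$ to
the last one. This gives a zero-sum word with laps of length $N+1$. Its area,
and the overtaking in the old columns, are the same as before. In the new
column, the step of lap $i<n$ stays at level $s_i$, while the last step goes
from $e$ to $0$. The former overtakes the latter when $0<s_i\le e$, and is
overtaken by it when $e<s_i<0$. In both cases the amount is $|s_i|$, and there
is no other overtaking in this column.

Since $\zeta$ keeps the last letter in place, it leaves the new column
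unchanged. So we may apply $\zeta$ and then delete that column.
\end{proof}

\begin{coro}
Let $a$ and $b$ be relatively prime. The number of words of length $(a+b)n$ and
sum $-(a+b)$ in $\{+a,-b\}$ with exactly $k$ illegal subwords is given
by~(\ref{eq:main}) with $r_{n+1}=r_1-1$. For $k=0$ it equals
$\binom{a+b}{a}^{n-1}\binom{a+b}{a+1}$.
\end{coro}
\begin{proof}
Take $N=a+b$ and $e=-N$. Every $s_i$ is a multiple of $N$, so the extra sum in
Theorem~\ref{th:sum} is empty. Now count by area as before.
\end{proof}

The extra sum cannot be dropped in general. For $a=b=1$ and $N=n=e=2$, none of
the four words has an illegal subword, but only two have area zero. We have no
formula for the distribution of the penalty alone when the sum is arbitrary.

\section{What about parking functions?}\label{sec:parking}
We recall the definitions from~\cite{ippv}. A {\em labelled path} goes from
$(0,0)$ to $(n,m)$ by unit north and east steps and ends with an east step. Its
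north steps carry positive integer labels that increase strictly along each
vertical run. If $L_i$ is the set of labels in the (possibly empty) run before
the $i$th east step, then the path is just a sequence $\pi=(L_1,\dots,L_n)$ of
sets of total size $m$.

Give the point $(X,Y)$ the level $nY-mX$. Let $\beta_i$ and $\tau_i$ be the
levels of the bottom and the top of run $i$, so that
$$\beta_1=\beta_{n+1}=0,\qquad \tau_i=\beta_i+n|L_i|,\qquad
\beta_{i+1}=\tau_i-m.$$
The path is a {\em labelled Dyck path} if all $\beta_i\ge0$, and a
{\em parking function} if in addition its labels are $1,\dots,m$. The usual
area counts the whole squares between the path and the lowest line of slope
$m/n$ that meets it, in one period of the periodically extended picture.
Counting below each east step gives
$$\Area(\pi)=\sum_{i=1}^n
\Bigl\lfloor\frac{\beta_i-\min_j\beta_j}{n}\Bigr\rfloor .$$

Let $\ell(\nu)$ be the level at which the north step $\nu$ starts. We say that
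$\nu$ {\em attacks} $\nu'$ if $\nu$ comes first and
$0\le\ell(\nu')-\ell(\nu)<n$, or if $\nu'$ comes first and
$0<\ell(\nu')-\ell(\nu)\le n$. Steps in the same run never attack each other.
Call the attack {\em bad} if the label of $\nu$ is at least that of $\nu'$.
Then
\begin{equation}\label{eq:dinv}
\dinv(\pi)=D-\#\{\text{bad attacks}\}-\#\{\nu:\ell(\nu)<-n\},
\end{equation}
where $D$ is the number of pairs $(i,\nu)$ such that $\nu$ lies in a run after
run $i$, $\beta_{i+1}\le\ell(\nu)+n$ and $\tau_i>\ell(\nu)$.\footnote{In the
notation of~\cite[Section~3]{ippv}, $D$ is pdinv and the number of bad attacks
is $\mathrm{maxtdinv}-\mathrm{tdinv}$. Formula~(\ref{eq:dinv}) is their
definition of dinv combined with their theorem expressing cdinv through pdinv.}

Choose $N$ larger than all the labels. To a set $L$ we associate a lap: for
$x=N-1,\dots,1$ write the letter $n$ if $x\in L$ and $0$ otherwise, and finish
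with the letter $-m$. Let $w(\pi)$ consist of the laps of
$L_n,L_{n-1},\dots,L_1$, in this order. It is a zero-sum word with
$s_k(w(\pi))=-\beta_{n+1-k}$.

The next lemma is close to the description of dinv by increasing triples due to
Blasiak, Haiman, Morse, Pun and Seelinger~\cite{bhmps}.

\begin{lemma}\label{lm:dinv}
For every labelled path $\pi$, the word $w(\pi)$ has exactly $\dinv(\pi)$
illegal windows of the first kind.
\end{lemma}
\begin{proof}
Put $\lambda_i(x)=\beta_i+n\,\#\{z\in L_i:z\le x\}$. In $w(\pi)$, the step for
$x$ in the lap of $L_i$ has level $m-\lambda_i(x)$. A window of the first kind
starts with a letter $n$ and is followed by a letter $0$. So these windows
correspond to the triples $(i,j,x)$ with $i<j$, $x\in L_j\setminus L_i$ and
$0\le\lambda_j(x)-\lambda_i(x)<n$.

Fix a north step $\nu$ in run $j$, with label $x$ and level
$\ell=\lambda_j(x)-n$, and fix $i<j$. Run $i$ has at most one lattice point $P$
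with level in $(\ell,\ell+n]$, and it has one if and only if
\begin{equation}\label{eq:P}
\beta_i\le\ell+n\quad\text{and}\quad\tau_i>\ell .
\end{equation}
The triple $(i,j,x)$ is counted exactly when $P$ exists, the labels below $P$
in run $i$ are less than $x$, and those above $P$ are greater than $x$.

A step of run $i$ attacks $\nu$ exactly when it ends at $P$, and is attacked by
$\nu$ exactly when it starts at $P$. So the triple is counted exactly when $P$
exists and there is no bad attack between $\nu$ and run $i$. There is at most
one such bad attack, since the labels increase strictly, and there is none if
$P$ does not exist. Thus the number of windows is $D'-\#\{\text{bad attacks}\}$,
where $D'$ counts the pairs $(i,\nu)$ satisfying~(\ref{eq:P}).

If $\tau_i\le\ell$, then both $\beta_i$ and $\beta_{i+1}$ are at most $\ell$.
Hence the contribution of $\nu$ to $D-D'$ is
$$\#\{i<j:\beta_i>\ell+n\}-\#\{i<j:\beta_{i+1}>\ell+n\}.$$
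Since $\beta_1=0$ and $\beta_j\le\ell$, this is $1$ if $\ell<-n$ and $0$
otherwise. Now compare with~(\ref{eq:dinv}).
\end{proof}

Bijections taking dinv to area on parking functions were given by Loehr and
Remmel~\cite{lr} for $m=n$, by D'Adderio and Sgubin~\cite{ds} when $m$ divides
$n$, and in~\cite{mtw} when $m$ and $n$ are relatively prime. No such
assumption is needed.

\begin{theo}\label{th:parking}
Let $m$ and $n$ be any positive integers. For a labelled Dyck path $\pi$, read
the laps of $\zeta(w(\pi))$ from left to right as sets $L'_1,\dots,L'_n$, and
put $\pi'=(L'_1,\dots,L'_n)$. Then $\pi\mapsto\pi'$ is a bijection on the
labelled Dyck paths with any given multiset of labels, and
$\Area(\pi')=\dinv(\pi)$.
\end{theo}
\begin{proof}
Write $w=w(\pi)$. By Theorem~\ref{th:bijection}, the rule is a bijection on all
labelled paths with the given labels. The path $\pi$ is a Dyck path if and only
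if all $s_k(w)\le0$. Since the last column of $w$ is constant, this means that
$p=n$. By~(\ref{eq:s}), (\ref{eq:positive}) and Lemma~\ref{lm:area}, we have
$p=n$ if and only if all $s_k(\zeta(w))\ge0$. These numbers are the bottom
levels of the runs of $\pi'$, so the rule restricts to a bijection on Dyck
paths.

Let $\pi$ be a Dyck path, and let $\rho_k\in\{0,\dots,n-1\}$ be the residue of
$-km$ modulo $n$. Then $s_k(\zeta(w))\equiv\rho_k\pmod n$, so
$$n\Area(\pi')=\area(\zeta(w))-\sum_{k=1}^{n-1}\rho_k
=\pen(w)-\sum_{k=1}^{n-1}\rho_k .$$
Fix $k$ with $1\le k<n$, and slide a window of length $kN$ through $w$. Its sum
is always congruent to $\rho_k$ modulo $n$, and changes by $0$ or $\pm n$ in
each move. Suppose that it passes $f_k$ times from $\rho_k$ to $\rho_k-n$.
These moves are the illegal windows of the first kind, and each contributes
$n-\rho_k$ to the penalty.

If $\rho_k=0$, there are none of the second kind. If $\rho_k>0$, the sum is
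never zero. It starts at $s_k(w)<0$ and ends at $-s_{n-k}(w)>0$, so there are
$f_k+1$ windows of the second kind, each contributing $\rho_k$. In both cases
the total contribution is $nf_k+\rho_k$. Hence $\Area(\pi')=\sum_kf_k$, which
is $\dinv(\pi)$ by Lemma~\ref{lm:dinv}.
\end{proof}

Finally we return to Theorem~\ref{th:main}. Take $m=bn$ and $N=a+b+1$. In
$w(\pi)$, delete the letters $-m$ and replace $n$ by $+a$ and $0$ by $-b$. This
identifies the labelled paths having labels at most $a+b$ with the zero-sum
words $w$ of length $(a+b)n$, and it multiplies all window sums by $(a+b)/n$.
By Lemma~\ref{lm:dinv}, $\dinv(\pi)$ becomes the number of illegal subwords,
while $\Area(\pi)$ becomes $\area(\overleftarrow w)/(a+b)$, where
$\overleftarrow w$ is $w$ read backwards.

The rectangular paths conjecture of~\cite{ippv} is proved in the recent
preprint~\cite{qz}. When $n$ divides $m$, it implies that the sum of
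$q^{\dinv(\pi)}t^{\Area(\pi)}$ over all labelled paths with a given multiset of
labels is symmetric in $q$ and $t$. Granting this, the polynomial
$$\sum_w q^{\pen(w)}\,t^{\area(\overleftarrow w)}$$
is symmetric for the words of Theorem~\ref{th:main}, and setting $t=1$ gives a
second derivation of~(\ref{eq:main}).

This symmetry does not extend to larger alphabets. For $N=1$, the twelve
zero-sum words of length four in $\{+3,+1,-2\}$ are the rotations of
$+3+1-2-2$, of $+1+3-2-2$ and of $+3-2+1-2$, and the polynomial is
$$4\,(q^6t^7+q^7t^9+q^9t^6).$$
The two statistics are equidistributed, as Theorem~\ref{th:bijection} requires,
but they cannot be exchanged.

\end{document}
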